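\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\gl}{\mathfrak{gl}}

\title[Multiplicity one theorem over any characteristic]{A short proof of the multiplicity one theorem over any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over a non-archimedean local field $\FF$, transposition is known to fix every $GL_n(\FF)$-invariant distribution on $GL_{n+1}(\FF)$. We give a short, self-contained proof which treats all characteristics, including $2$, in the same way. It needs neither Harish-Chandra descent nor an analysis of conjugacy classes.
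\end{abstract}
\maketitle

\section{Introduction}
Let $\FF$ be a non-archimedean local field of arbitrary characteristic, and let $G:=GL_n(\FF)$ act on $GL_{n+1}(\FF)$ by conjugation. Our purpose is to give a simple proof of the following:

\begin{theorem}\label{goal}
Transposition fixes every $G$-invariant distribution on $GL_{n+1}(\FF)$.
\end{theorem}

The theorem is due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS} in characteristic zero (see also \cite{AG}), and to Mezer in odd characteristic \cite{M} and in characteristic $2$ \cite{M2}. Its archimedean analogue, which we do not treat, is in \cite{AG-R,SZ}. By the argument of \cite[Section 1]{AGRS} it implies the multiplicity one theorem, which in positive characteristic was first obtained in \cite{AAG}.

\begin{theorem}
If $\pi$ and $\rho$ are irreducible smooth representations of $GL_{n+1}(\FF)$ and $G$ respectively, then $\dim\operatorname{Hom}_G(\pi,\rho)\leq 1$.
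\end{theorem}

Let $V:=\FF^n$ consist of columns, with standard basis $e_1,\dots,e_n$, and let $V^*$ consist of rows. Thus for $v\in V$ and $\phi\in V^*$, the product $\phi v$ is a scalar and $v\phi$ is a matrix. The group $G$ and an involution $\tau$ act on $X:=\gl_n\times V\times V^*$ by
$$g(A,v,\phi)=(gAg^{-1},gv,\phi g^{-1}),\qquad \tau(A,v,\phi)=(A^\top,\phi^\top,v^\top).$$
Denote by $\DD$ the space of $G$-invariant distributions on $X$ which change sign under $\tau$. What we actually prove is:

\begin{theorem}\label{main}
$\DD=0$.
\end{theorem}

Let us deduce Theorem \ref{goal}. If $\xi$ is a $G$-invariant distribution on $X$, then $\xi-\tau\xi\in\DD$, so $\xi=\tau\xi$. The block decomposition gives $\gl_{n+1}=X\times\FF$, with $G$ and transposition acting trivially on $\FF$. Hence
\begin{equation}\tag{$*_n$}
\text{transposition fixes every $GL_n(\FF)$-invariant distribution on $\gl_{n+1}$.}
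\end{equation}
Now let $\xi$ be a $G$-invariant distribution on $GL_{n+1}(\FF)$. For a compact open $U\subset\FF^\times$, the set $\det^{-1}(U)$ is open and closed in $\gl_{n+1}$, so the restriction of $\xi$ to it extends by zero and $(*_n)$ applies. These sets cover $GL_{n+1}(\FF)$, and Theorem \ref{goal} follows.

The proof of Theorem \ref{main} is by induction, the case $n=0$ being trivial. From now on $n\geq1$, and we assume $(*_{n-1})$ for the same field $\FF$.

Like the earlier proofs, ours begins by showing that the elements of $\DD$ are supported on $\phi v=0$, and are therefore homogeneous in $(v,\phi)$ (Section \ref{iso}). It departs from them in the two remaining steps.

The first is the vanishing of all the $\phi A^jv$ on the support. In \cite{M2} this takes Harish-Chandra descent, the theorem over finite extensions of $\FF$, and a division into four cases. In Section \ref{lin} we get it in a few lines by comparing the homogeneity of two elements of $\DD$. The same lines show that the maps $A\mapsto A+\lambda v\phi$ \emph{fix} every element of $\DD$, whereas the earlier proofs use only that they preserve $\DD$.

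The second is the end of the proof. In \cite{AG,AGRS,M}, and hence in \cite{M2}, one localizes at a characteristic polynomial and runs a downward induction over conjugacy classes. Each class is studied through its tangent space and centralizer and split into blocks, and each block needs a further induction. Section \ref{deg} replaces all of this by a single descent, to a space on which a second copy of $SL_2(\FF)$ acts. There we compute one degree of homogeneity in two ways and get different answers.

We use only the Fourier transform and the basic properties of $l$-spaces. The form of Frobenius descent that we need is proved in Appendix \ref{app}.

\subsection{Acknowledgements}
The reformulation as Theorem \ref{main}, and the support and homogeneity statements of Section \ref{iso}, go back to Rallis and Schiffmann \cite{RS}. The maps $\nu_\lambda$ of Section \ref{lin} were introduced by Aizenbud and Gourevitch \cite{AG}. Frobenius descent is taken from Bernstein \cite{Ber}, and so, as far as we know, is the idea of stratifying by the dimension of the span of $v,Av,A^2v,\dots$. Linearizing the Weil representation of a split form by a partial Fourier transform is classical (see \cite[\S1]{JL}); here it replaces the pseudo-symplectic group of \cite{M2}. Playing two degrees of homogeneity against each other is a familiar strategy, used for example in \cite{JR,SZ}.

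\section{Reduction to the isotropic locus}\label{iso}
For an $l$-space $Y$, let $\Sc(Y)$ be the space of locally constant compactly supported functions on $Y$. A distribution is a linear functional on $\Sc(Y)$. We freely use the following facts from \cite[\S1]{BZ}. Distributions supported on a closed subset are the same as distributions on that subset. We have $\Sc(Y\times Y')=\Sc(Y)\otimes\Sc(Y')$. Consequently, if $H$ is an abelian $l$-group, a translation invariant distribution on $H\times Y$ is the product of a Haar measure and a distribution on $Y$.

\begin{definition}
A homeomorphism $T$ \emph{scales} a distribution $\xi$ by $c$ if $\xi(\Phi\circ T^{-1})=c\,\xi(\Phi)$ for all $\Phi$. For example, $x\mapsto tx$ scales a Haar measure on $\FF^d$ by $|t|^d$.
\end{definition}

\begin{lemma}[Frobenius descent]\label{frob}
Let $p:Y\to Z$ be a continuous $G$-equivariant map of $l$-spaces, with $G$ transitive on $Z$, and let $z\in Z$. Let $\mu\neq0$ be a positive Radon measure on $Z$ which each $g\in G$ scales by $|\det g|^r$, for a fixed $r$. Then for any $G$-invariant distribution $\xi\neq0$ on $Y$ there is a distribution $\eta\neq0$ on $p^{-1}(z)$ with the following property.

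Let $T,T'$ be homeomorphisms of $Y,Z$ with $pT=T'p$ and $T'z=z$. If $T$ scales $\xi$ by $c$ and $T'$ scales $\mu$ by $c'$, then $T$ scales $\eta$ by $c/c'$.
\end{lemma}

\begin{proposition}\label{cone}
Every $\xi\in\DD$ is supported on $\{\phi v=0\}$.
\end{proposition}
\begin{proof}
Let $Y:=\{\phi v\neq0\}\subset X$, let $Z$ be the set of idempotent matrices of rank one, and let $p(A,v,\phi):=v\phi/(\phi v)$. The stabilizer $GL_{n-1}(\FF)\times\FF^\times$ of $z:=e_ne_n^\top$ is unimodular, so $Z$ has a $G$-invariant measure $\mu$, unique up to a constant. Transposition scales $\mu$ by a positive number of square $1$, that is, preserves it.

Suppose that $\xi|_Y\neq0$. Lemma \ref{frob} gives a distribution $\eta\neq0$ on
$$p^{-1}(z)=\{(A,xe_n,ye_n^\top)\mid A\in\gl_n,\ x,y\in\FF^\times\}$$
which is invariant under the stabilizer and changes sign under $(A,x,y)\mapsto(A^\top,y,x)$. The group $GL_{n-1}(\FF)$ moves only $A$, so by $(*_{n-1})$ the map $A\mapsto A^\top$ preserves $\eta$. The scalars of $G$ act by $(x,y)\mapsto(tx,t^{-1}y)$, so in the coordinates $x$ and $a:=xy$, the distribution $\eta$ is the product of $d^\times x$ and a distribution in $(A,a)$. Hence the exchange of $x$ and $y$, which is $(x,a)\mapsto(a/x,a)$, also preserves $\eta$. Thus $\eta=-\eta$, a contradiction.
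\end{proof}

\begin{notation}
Fix a non-trivial additive character $\psi$ of $\FF$, and use self-dual measures. For an $l$-space $P$, a function $\Phi\in\Sc(P\times V)$ and a distribution $\xi$ on $P\times V^*$, put
$$\Phi^\vee(x,\phi):=\int_V\Phi(x,w)\psi(\phi w)\,dw,\qquad \widehat\xi(\Phi):=\xi(\Phi^\vee).$$
The map $\Phi\mapsto\Phi^\vee$ is a bijection onto $\Sc(P\times V^*)$. The map $\xi\mapsto\widehat\xi$ commutes with restriction to open subsets of $P$ and with extension from closed subsets of $P$. For $t\in\FF^\times$ put $h_t(A,v,\phi):=(A,tv,t\phi)$.
\end{notation}

\begin{corollary}\label{hom}
Let $\xi\in\DD$. Then:
\begin{enumerate}
\item The distribution $\widehat\xi$ on $\gl_n\times V\times V$ is invariant under $SL_2(\FF)$, acting linearly on the pair $(v,w)$.
\item The map $h_t$ scales $\xi$ by $|t|^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Define an operator on $\Sc(X)$ by
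$$\Fou\Psi(A,v,\phi):=\int\Psi(A,v',\phi')\psi(\phi v'+\phi'v)\,dv'd\phi'.$$
It commutes with $G$ and $\tau$, so $\xi\circ\Fou\in\DD$. Let $\ell_\lambda(v,w):=(v,w-\lambda v)$ and $s(v,w):=(w,-v)$. A change of variable and Fourier inversion give, respectively,
$$(\Phi\circ\ell_\lambda)^\vee=\psi(\lambda\phi v)\,\Phi^\vee,\qquad (\Phi\circ s)^\vee=\Fou(\Phi^\vee).$$
By the first formula and Proposition \ref{cone}, $\ell_\lambda$ acts trivially on the space $\{\widehat\xi\mid\xi\in\DD\}$. By the second, $s$ preserves this space. So $s\ell_\lambda s^{-1}$ acts trivially too. The elements $\ell_\lambda$ and $s\ell_\lambda s^{-1}$ generate $SL_2(\FF)$, which proves (1).

For (2), note that $\Phi^\vee\circ h_t^{-1}=|t|^n(\Phi\circ a_t)^\vee$, where $a_t(v,w):=(t^{-1}v,tw)$ belongs to $SL_2(\FF)$.
\end{proof}

\section{Linear invariants and rank one translations}\label{lin}
\begin{definition}
For $\lambda\in\FF$ put $\nu_\lambda(A,v,\phi):=(A+\lambda v\phi,v,\phi)$.
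\end{definition}

\begin{theorem}\label{inv}
Every $\xi\in\DD$ is invariant under all the $\nu_\lambda$, and $\phi A^jv=0$ on its support for all $j\geq0$.
\end{theorem}
\begin{proof}
Let $U_\lambda$ denote either of the following operators on $\Sc(X)$:
$$\Phi\mapsto\Phi\circ\nu_\lambda,\qquad \Phi\mapsto\psi(\lambda\phi A^jv)\,\Phi.$$
In both cases we have to show that $\xi\circ U_\lambda=\xi$ for all $\lambda$. In both cases $U_{\lambda+\lambda'}=U_\lambda U_{\lambda'}$, and $U_\lambda$ commutes with $G$ and $\tau$, so that $\xi\circ U_\lambda\in\DD$. Moreover,
$$(U_{t^2\lambda}\Phi)\circ h_t^{-1}=U_\lambda(\Phi\circ h_t^{-1}).$$
Apply $\xi$ to this identity, and use Corollary \ref{hom}(2) for $\xi$ on the left and for $\xi\circ U_\lambda$ on the right. The factors $|t|^n$ cancel, leaving $\xi\circ U_{t^2\lambda}=\xi\circ U_\lambda$. Thus $\xi\circ U_{(t^2-1)\lambda}=\xi$ for all $\lambda$, and it remains to choose $t$ with $t^2\neq1$.
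\end{proof}

\section{Comparison of degrees}\label{deg}
In this section we assume that there is a non-zero $\xi\in\DD$ and reach a contradiction.

\begin{notation}
Let $f_{A,v}$ be the monic polynomial of least degree with $f_{A,v}(A)v=0$. Let $k$ be the maximum of $\deg f_{A,v}$ on the support of $\xi$, and let $m:=n-k$.
\end{notation}

We have $k\geq1$. Otherwise $\xi$ is supported on $\{v=0\}$, where $h_t$ agrees with the scalar $t^{-1}\in G$. Then $h_t$ preserves $\xi$, contrary to Corollary \ref{hom}(2).

The pairs $(A,v)$ with $\deg f_{A,v}\leq k$ are those for which $v,Av,\dots,A^kv$ are linearly dependent, so they form a closed set $P_{\leq k}$. The pairs with $\deg f_{A,v}=k$ form an open subset $P_k$ of it, on which $f_{A,v}$ varies continuously by Cramer's rule. View $\xi$ as a distribution on $P_{\leq k}\times V^*$, and let $\xi_k\neq0$ be its restriction to $P_k\times V^*$.

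\begin{lemma}\label{theta}
For every $\lambda\in\FF$, the distribution $\xi_k$ is invariant under
$$\theta_\lambda(A,v,\phi):=\bigl(A,\ v,\ \phi+\lambda e_k^\top f_{A,v}(A)\bigr).$$
\end{lemma}
\begin{proof}
For $\Phi\in\Sc(P_k\times V)$ we have $\Phi^\vee\circ\theta_\lambda=\bigl(\psi(\lambda e_k^\top f_{A,v}(A)w)\,\Phi\bigr)^\vee$. So it suffices to show that $f_{A,v}(A)w=0$ at every point $(A,v,w)$ of the support of $\widehat\xi$ with $(A,v)\in P_k$.

This support lies in $P_{\leq k}\times V$, and by Corollary \ref{hom}(1) it contains $(A,v+cw,w)$ for all $c\in\FF$. So the polynomials $f_{A,v+cw}$ have degree at most $k$. They all divide the characteristic polynomial of $A$, and $\FF$ is infinite, so two different values of $c$ give the same polynomial $f$. Then $f(A)$ kills both $v$ and $w$. Since $\deg f\leq k$, we must have $f=f_{A,v}$.
\end{proof}

By Theorem \ref{inv}, $\xi_k$ is a distribution on
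$$Y:=\{(A,v,\phi)\in P_k\times V^*\mid \phi A^jv=0\text{ for all }j\geq0\}.$$
Let $Z\subset V^k$ be the open set of linearly independent $k$-tuples, and define
$$p:Y\to Z,\qquad p(A,v,\phi):=(v,Av,\dots,A^{k-1}v).$$
On $Y$ we have $(A+\lambda v\phi)^jv=A^jv$ and $f_{A,v}(A)A^jv=0$ for all $j$. Hence $\nu_\lambda$ and $\theta_\lambda$ preserve $Y$ and each fiber of $p$. In blocks of sizes $k$ and $m$, the fiber $Y_0$ over $(e_1,\dots,e_k)$ consists of the triples
$$A=\begin{pmatrix}C&B\\0&D\end{pmatrix},\qquad v=e_1,\qquad \phi=(0,y),$$
where $Ce_i=e_{i+1}$ for $i<k$, and $B,D,y$ are arbitrary. (We also write $e_i$ for the basis vectors of $\FF^k$. The case $m=0$ is allowed.)

\begin{notation}
Let $N$ be the space of $k\times m$ matrices whose last row is zero, so that $\dim N=(k-1)m$. For $u\in N$ and $t\in\FF^\times$ put
$$g_u:=\begin{pmatrix}1_k&u\\0&1_m\end{pmatrix},\qquad d_t:=\begin{pmatrix}1_k&0\\0&t^{-1}1_m\end{pmatrix}.$$
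These elements of $G$ fix $e_1,\dots,e_k$.
\end{notation}

\begin{lemma}\label{coord}
The substitution $B=e_1b+uD-Cu$, with $u\in N$ and $b$ a row of length $m$, defines global coordinates $(C,D,u,b,y)$ on $Y_0$. In these coordinates
\begin{align*}
g_{u'}&:u\mapsto u+u', & d_t&:(u,b,y)\mapsto(tu,tb,ty),\\
\nu_\lambda&:b\mapsto b+\lambda y, & \theta_\lambda&:y\mapsto y+\lambda b,
\end{align*}
and the coordinates not shown are unchanged.
\end{lemma}
\begin{proof}
Row by row, the substitution reads $B_1=b+u_1D$ and $B_i=u_iD-u_{i-1}$ for $2\leq i\leq k$. Since $u_k=0$, these equations successively determine $u_{k-1},\dots,u_1,b$ as polynomials in $B$ and $D$. This proves the first claim.

The substitution says that
$$A=g_uA_0g_u^{-1},\qquad\text{where }A_0:=\begin{pmatrix}C&e_1b\\0&D\end{pmatrix},$$
which gives the formula for $g_{u'}$. The formulas for $d_t$ and $\nu_\lambda$ hold because these maps send $(B,y)$ to $(tB,ty)$ and to $(B+\lambda e_1y,y)$.

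For $\theta_\lambda$ we need $e_k^\top f(A)=(0,b)$, where $f:=f_{A,v}$. We have $f(C)=0$, since $f(C)$ kills the cyclic vector $e_1$ of $C$. For $j\leq k$, the upper right block of $A_0^j$ is $\sum_{i=1}^je_ibD^{j-i}$, whose last row is $0$ if $j<k$ and $b$ if $j=k$. As $f$ is monic of degree $k$, we get $e_k^\top f(A_0)=(0,b)$. Finally, $e_k^\top g_u=e_k^\top$ and $(0,b)g_u^{-1}=(0,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the restriction to $Z$ of a Haar measure on $V^k$. The group $G$ is transitive on $Z$, and $g\in G$ scales $\mu$ by $|\det g|^k$. Lemma \ref{frob}, applied to $\xi_k$, gives a distribution $\eta\neq0$ on $Y_0$. Using that lemma and the coordinates of Lemma \ref{coord}, we find for any $t\in\FF^\times$:
\begin{enumerate}
\item The map $u\mapsto tu$ scales $\eta$ by $|t|^{(k-1)m}$. Indeed, the $g_{u'}$ preserve $\xi_k$ and $\mu$, so $\eta$ is the product of a Haar measure on $N$ and a distribution in the other coordinates.
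\item The map $(b,y)\mapsto(tb,t^{-1}y)$ preserves $\eta$. Indeed, the $\nu_\lambda$ and $\theta_\lambda$ preserve $\eta$ by Theorem \ref{inv} and Lemma \ref{theta}, and they generate $SL_2(\FF)$ acting on the pair $(b,y)$.
\item The map $y\mapsto t^2y$ scales $\eta$ by $|t|^n$. Indeed, $(A,v,\phi)\mapsto(A,v,t^2\phi)$ preserves each fiber of $p$, and is the composition of $h_t$ with the scalar $t^{-1}\in G$, so Corollary \ref{hom}(2) applies.
\end{enumerate}
The composition of these three maps is $d_t$, which therefore scales $\eta$ by
$$|t|^{(k-1)m+n}=|t|^{km+k}.$$
On the other hand, $d_t$ preserves $\xi_k$ and scales $\mu$ by $|t|^{-km}$, so it scales $\eta$ by $|t|^{km}$. Hence $|t|^k=1$ for all $t\in\FF^\times$. This is impossible, since $k\geq1$.
\end{proof}

\appendix
\section{Frobenius descent}\label{app}
Lemma \ref{frob} is a form of \cite[1.5]{Ber}. We include a proof because we apply it to maps, such as $\theta_\lambda$, which need not commute with $G$.

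\begin{proof}[Proof of Lemma \ref{frob}]
For $\Phi\in\Sc(Y)$, consider the distribution $\alpha\mapsto\xi((\alpha\circ p)\Phi)$ on $Z$. It is supported on the compact set $p(\operatorname{supp}\Phi)$, and is invariant under a compact open subgroup $K\subset G$ which fixes $\Phi$. Since $G$ is transitive on $Z$, the orbits of $K$ are open (see \cite[\S1]{BZ}) and have positive measure. Averaging over $K$ shows that any $K$-invariant distribution on one of these orbits is a multiple of $\mu$. So there is a unique $I_\Phi\in\Sc(Z)$ such that
$$\xi((\alpha\circ p)\Phi)=\int_Z\alpha I_\Phi\,d\mu\qquad\text{for all }\alpha\in\Sc(Z).$$
If $\Phi$ vanishes on $p^{-1}(z)$, then $z\notin p(\operatorname{supp}\Phi)$ and $I_\Phi(z)=0$. Restriction $\Sc(Y)\to\Sc(p^{-1}(z))$ is onto, so we may define $\eta(\Phi|_{p^{-1}(z)}):=I_\Phi(z)$.

Suppose that $pT=T'p$, that $T$ scales $\xi$ by $c$, and that $T'$ scales $\mu$ by $c'$. Replacing $\alpha,\Phi$ by $\alpha\circ T'^{-1},\Phi\circ T^{-1}$ in the formula above and using uniqueness, we get
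$$c\,I_\Phi=c'\,I_{\Phi\circ T^{-1}}\circ T'.$$
When $T'z=z$, evaluating at $z$ gives the required property. If $\eta$ were zero, the same identity with $T$ running over $G$ would show that every $I_\Phi$ vanishes on all of $Z$. Then $\xi(\Phi)=\int I_\Phi\,d\mu=0$ for all $\Phi$, contrary to the assumption.
\end{proof}

\end{document}
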